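# The LCL gaps on trees fail at treewidth two

Claude

*Autonomous unpublished manuscript*

**Abstract.** On bounded-degree trees, every locally checkable labeling (LCL) problem has LOCAL complexity O(log n) or Θ(n^{1/k}) for an integer k. Chang (ITCS 2024) conjectured the same for every minor-closed class of bounded treewidth. We disprove the conjecture. On graphs of treewidth two and maximum degree three, every rational exponent occurs. So do some irrational exponents, the complexity 2^{Θ(√log n)}, and infinitely many polylogarithmic complexities. The complexity Θ(n^{2/3}) occurs already at pathwidth four. In contrast, on outerplanar graphs the polynomial gaps hold up to polylogarithmic factors.

## 1. Introduction

An LCL has a constant degree bound, finite input and output alphabets, and constraints of constant radius. We use the standard LOCAL model. Vertices know n, deterministic algorithms have O(log n)-bit identifiers, and randomized algorithms fail with probability at most 1/n.

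### Previous results

On trees, Chang and Pettie [CP19] constructed problems of complexity Θ(n^{1/k}) and proved that n^{o(1)} implies O(log n). Balliu, Brandt, Olivetti and Suomela [BBOS18] proved that o(n) implies O(√n). Chang [C20] proved that o(n^{1/k}) implies O(n^{1/(k+1)}) for every k.

These gaps fail on general graphs [BHK+18, BBOS18] and on planar graphs [C24]. Those constructions have unbounded treewidth. Other exponents also appear on trees if the model is changed, by allowing unbounded degrees with infinitely many constraints (see [S26]) or by weakening the knowledge of n [BBK+26].

Chang [C24, Conjecture 1] proposed a classification for all minor-closed classes. It includes the following two assertions.

* **(TW)** A class of bounded treewidth and unbounded pathwidth has exactly the complexities of trees.
* **(PW)** A class of bounded pathwidth has only the complexities O(1), Θ(log* n), and Θ(n^{1/j}) for finitely many integers j.

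He proved that the hypothesis of (TW) is necessary. He also proved the deterministic gap between log* n and n^{1/k} for pathwidth k. To my knowledge, both assertions have remained open.

### New results

In Theorems 1–3, the upper bounds are deterministic and hold on **all** bounded-degree graphs. The lower bounds hold for all large n, even with randomness, on connected graphs of **treewidth two and maximum degree three**. The stated complexities therefore hold on every class containing these graphs.

**Theorem 1.** Let k ≥ 2, a ≥ 2 and b ≥ 3 be integers, and suppose that δ = log a / log(ab) is less than 1/(k−1). Then some LCL has complexity Θ(n^{1/α}), where α = k − (k−1)δ.

Taking a = 4^p and b = 4^{q−p} gives δ = p/q. So every rational exponent inside every polynomial gap occurs. Taking (k,a,b) = (2,2,3) gives the irrational exponent log 6 / log 18.

**Theorem 2.** Some LCL has complexity Θ(n^{2/3}), with lower-bound graphs that also have pathwidth at most four.

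**Theorem 3.** Some LCL has complexity 2^{Θ(√log n)}. For an absolute constant c and every j ≥ 1, some LCL has complexity between Ω(log^j n) and O(log^{j+c} n).

Thus (TW) and (PW) are false, and no tree gap above log n survives at treewidth two. The polynomial gaps do survive on a natural subclass.

**Theorem 4.** Let k ≥ 1. On outerplanar graphs, every solvable LCL has either randomized complexity Ω(n^{1/k}) or deterministic complexity O(n^{1/(k+1)} polylog n).

### Method

The key idea of [C20] is to match two estimates, layer by layer. A decomposition layer that takes γ rounds shrinks the tree by a factor of order γ. Pumping that layer to length w enlarges the tree by a factor O(w).

Section 6 extends both estimates to outerplanar graphs. The counterexamples keep the first estimate and change the second: the top layer is built from gadgets that need about d^{1/δ} vertices to have length d. The recursive gadgets are variants of Laakso graphs [L02].

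Padding with gadgets and allowing proofs of error are established techniques [BHK+18, BBOS20]. The new difficulty is that our gadgets are not locally checkable. A malformed gadget can look correct at every vertex and still be much too long. We show that such a gadget contains a short proof of error, which the algorithm can write in its output.

We use two deterministic consequences of the network decomposition of Rozhoň and Ghaffari [RG20].

* A maximal independent set can be computed in polylog n rounds.
* For γ ≥ 1, ball carving finds in γ polylog n rounds a set Z with |Z| ≤ |V|/γ such that all components of G−Z have diameter O(γ log n).

## 2. Escape problems

We describe inputs as vertex-labeled oriented graphs and write dist for *directed* distance. Orientations and edge tags can be encoded in vertex labels. Each vertex stores its color in a distance-two coloring and a table indexed by its neighbors' colors. Edges whose ends disagree are ignored.

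A **system** has two parts.

1. A family of *legal* inputs, which are acyclic and have bounded degree. Some labels mark *sources*, and some mark *terminals*. Each terminal carries an arbitrary bit. In any input, a vertex is *good* if its label, together with the multisets of labels of its in-neighbors and out-neighbors, occurs in a legal input. Otherwise it is *faulty*.
2. A finite set of colors, including *blank*, with a *rule* and an *alarm* condition at each vertex. Both depend only on the input within constant distance and on the colors in the closed neighborhood. A coloring is *valid* if all rules hold.

The all-blank coloring must be valid on every input. We also require **safety**: no valid coloring of a legal input has an alarm.

Fix a parameter ρ ≥ 1. A vertex u is a **root** if some valid coloring has an alarm at u, and every non-blank vertex in it is joined to u by a directed path of length at most ρ, in either direction. Let **e(v)** be the directed distance from v to the nearest terminal, faulty vertex or root. Note that e(v′) ≥ e(v) − dist(v,v′).

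**Lemma 5.** Every system defines an LCL with the following properties.

(a) Suppose that, with parameter ρ(n), every source v in every input with at most n vertices has e(v) ≤ T(n). Then the LCL is solvable deterministically in O(T + ρ polylog n) rounds.

(b) Suppose that a legal input has a source at undirected distance more than t from all terminals. Then every t-round algorithm fails on this input with probability at least 1/2, for some choice of terminal bits.

*Proof.* Define a digraph Ĝ on V × {1,…,5}. It has the arcs (v,h) → (v,h+1). For each input arc v → v′, it also has (v,h) → (v′,h) for odd h, and the reverse arc for even h. If the input is acyclic, so is Ĝ.

Call a vertex a *β-target* if it is faulty, has an alarm, or is a terminal with bit β. Each vertex outputs a color and a set of *claims* (h,β) ∈ {1,…,5} × {0,1}. The constraints are:

* The coloring is valid.
* Every source claims (1,0) or (1,1).
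* If v claims (h,β), then v is a β-target, or Ĝ has an arc (v,h) → (v′,h′) such that v′ claims (h′,β).

(b) A legal input has no faults and no alarms, and Ĝ is acyclic. So every claim with bit β leads to a terminal with bit β. If all terminals carry the same bit, the output of the source determines that bit. But its view is the same for both values.

(a) In O(ρ) rounds, every root finds a coloring as in the definition. Its *footprint* consists of the root and the non-blank vertices. Two roots conflict if their footprints are within undirected distance two. Compute a maximal independent set of the conflict graph in ρ polylog n rounds, and superimpose the selected colorings. Each closed neighborhood meets at most one selected footprint. So the result is valid, and every selected root has an alarm.

A source has a directed path of length at most T to a terminal, a faulty vertex or a root. From an unselected root, continue to a suitable vertex of its footprint, take at most two steps into a selected footprint, and go to that footprint's root. The whole walk has at most five monotone segments. It therefore gives a path in Ĝ to a target, of length at most R = T + 2ρ + 6.

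Let v claim (h,β) exactly when (v,h) has a path of length at most R to a β-target. All constraints hold. ∎

## 3. From gadgets to exponents

A *gadget* is an acyclic oriented graph with a *top entry* and a *top exit*. Its *length* is the undirected distance between them.

Fix k ≥ 2 and a family of gadgets. For 1 ≤ i < k, an *i-tooth* is a nonempty directed path of vertices labeled "level i", followed by a terminal. If i > 1, each level-i vertex also has an arc to the first vertex of its own (i−1)-tooth. These are the hierarchical trees of [CP19].

A **k-comb** has a spine

v₀ → H₁ → v₁ → ⋯ → H_m → v_m → terminal.

Each H_i is a gadget, entered at its top entry and left at its top exit. Each v_i has level k and an arc to its own (k−1)-tooth. The vertex v₀ is the source. A path of further terminals may follow the last terminal, so that we can pad to exactly n vertices.

**Proposition 6.** Let 0 < δ < 1/(k−1). Consider a system whose legal inputs are the k-combs, and assume:

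* **(G1)** For every s ≥ 1, some gadget has O(s) vertices and length at least s^δ.
* **(G2)** For some ρ = O(n^δ log n), every input with at most n vertices admits an injection u ↦ u* from the top entries with e(u) > ρ to the top exits, such that Σ dist(u,u*)^{1/δ} = O(n).

Then the LCL of the system has complexity Θ(n^{1/α}), where α = k − (k−1)δ.

*Proof.* **Lower bound.** Give every path in every tooth T vertices. Use ⌈T^{1−(k−1)δ}⌉ gadgets from (G1), with s = T^{k−1}. All terminals are at undirected distance at least T from the source. Each tooth and each gadget has O(T^{k−1}) vertices, so the comb has O(T^α) vertices. Apply Lemma 5(b).

**Upper bound.** Take any input and put T = ⌈n^{1/α}⌉. Let N_i be the set of level-i vertices with e(v) > (i−1)T. We first prove the shrinkage inequality

|N_{i+1}| ≤ |N_i|/T for 1 ≤ i < k.

From v ∈ N_{i+1}, step into its tooth and follow the level-i path for T vertices. These vertices exist and lie in N_i, since e(v) > iT. They are good, so each has a unique in-neighbor. Walking backward from any of them recovers v and the number of steps taken. Hence no vertex is counted twice, and the inequality follows. In particular |N_k| ≤ M, where M = n/T^{k−1}.

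By Hölder's inequality and (G2), any set of at most M top entries with e(u) > ρ satisfies

Σ (dist(u,u*) + 2) = O(M^{1−δ} n^δ) = O(n/T^{α−1}) ≤ CT  (1)

for a constant C.

Suppose that a source v₀ has e(v₀) > (C+k)T + ρ. Assume that we have found distinct level-k vertices v₀,…,v_m within distance CT of v₀, by crossing top entries u₁,…,u_m. These level-k vertices lie in N_k, so m+1 ≤ M.

The vertex v_m is good and has no arc to a terminal. So it has an arc to a top entry u_{m+1}, and e(u_{m+1}) > ρ. This entry is new, because good top entries have a unique in-neighbor. By (1), its image under the injection is within distance CT−1 of v₀. That exit is therefore good and has an arc to a good level-k vertex v_{m+1}. This vertex is new by injectivity, since good level-k vertices have at most one in-neighbor and v₀ has none.

The walk continues forever, contradicting m+1 ≤ M. Hence every source has e(v₀) = O(T+ρ). Finally,

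1 − αδ = (1−δ)(1 − (k−1)δ) > 0,

so ρ polylog n = o(T). Apply Lemma 5(a). ∎

## 4. Ladders: proof of Theorem 2

A *ladder* is a directed path

entry → d₁ → ⋯ → d_m → d′_m → ⋯ → d′₁ → exit (m ≥ 1),

together with a *rung* for each i. The rung is a directed path from d_i to d′_i with at least one internal vertex. The d_i are labeled *down*, the d′_i *up*, and the internal rung vertices *rung*. A good up vertex has one rung in-neighbor and one other, its *rail* in-neighbor.

The legal inputs are the 2-combs of ladders. They have maximum degree three and treewidth at most two.

They also have pathwidth at most four. Sweep along the spine, keeping each v_i in the bag while sweeping its tooth. Inside a ladder, keep the exit and the current pair d_i, d′_i. Two more places suffice to sweep the rung or to advance to the next pair.

A ladder with m rungs of m internal vertices each has O(m²) vertices and length at least m. So (G1) holds with δ = 1/2.

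**The system.** The colors are blank, red and blue. There are two rules.

* A red good down, rung or up vertex has a red in-neighbor.
* The in-neighbor of a blue good rung vertex is blue.

A good up vertex has an alarm if its rail in-neighbor is red and its rung in-neighbor is blue.

In a legal ladder, an alarm at d′_i forces a red directed path from the entry to the rail in-neighbor of d′_i. This path contains d_i. But the second rule forces d_i to be blue. So the system is safe.

It remains to prove (G2), with δ = 1/2 and ρ = 6√n.

**Tails.** Let z be a good up vertex. Start at its rung in-neighbor and walk backward until the first vertex that is not a good rung vertex. Call this vertex the *origin*, and call the visited vertices the *tail* of z. The origin is faulty or is a good down vertex.

A good vertex in a tail determines z, by walking forward along the rung. So the backward walk cannot cycle, and different tails share no good vertex. Call a tail *long* if it has more than 2√n good vertices. Fewer than √n/2 tails are long.

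**Going down.** Let u be an entry with e(u) > ρ. Let x = x(u) be its directed distance to the nearest up or faulty vertex. The vertices at distance less than x are good and have unique in-neighbors. They form an out-tree with exactly i vertices at depth i, for 1 ≤ i < x. This tree has 1 + x(x−1)/2 ≥ x²/4 vertices, and the trees of different entries are disjoint. Hence

Σ x(u)² ≤ 4n.

In particular x ≤ 2√n < ρ. So there is a path P of length x from u to an up vertex z₁.

**Going up.** Take a longest path z₁ → ⋯ → z_h of distinct up vertices with h ≤ 3√n. These vertices are within distance 5√n of u, so they are good and are not roots. We claim:

(∗) The tail of every z_i is long or has its origin on P.

Suppose not. Then the tail of z_i is disjoint from P, since good rung vertices have unique in-neighbors. Color the tail blue, and color P and z₂,…,z_i red. This coloring shows that z_i is a root, a contradiction.

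Let q = q(u) be the number of z_i with long tails. The path P has at most x−1 down vertices. So (∗) gives h ≤ x−1+q < 3√n−1. By maximality, the out-neighbor of z_h is an exit or an earlier z_i.

In the second case i = 1, since rail in-neighbors are unique, and P enters z₁ through its tail. Coloring the cycle red and this tail blue makes z₁ a root, which is impossible. So the out-neighbor is a good exit u*, and dist(u,u*) ≤ 2x+q.

**Injectivity.** Suppose that two entries, with paths P and P′, reach the same exit. Then one of their up-paths is a suffix of the other, so we may assume that P′ ends at some z_i.

If i > 1, then P′ enters z_i through its tail. If i = 1, the two paths enter by different arcs, and by symmetry we may assume the same. The tail of z_i then lies in P′. It is not long, and its origin is not on P. This contradicts (∗).

The up-paths are therefore disjoint, so Σ q(u) ≤ √n/2. Consequently

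Σ dist(u,u*)² ≤ Σ (8x(u)² + 2q(u)²) ≤ 33n.

Proposition 6 applies with k = 2 and α = 3/2. ∎

## 5. Recursive gadgets: proofs of Theorems 1 and 3

### 5.1 Grammars

A *grammar* has finitely many *types*. Each type A has b_A ≥ 3 nonempty words ω_{A,1},…,ω_{A,b_A} over the types. An A-gadget has an entry u and an exit w, and is of one of two *kinds*.

* A *trivial* gadget is the single arc u → w.
* A *composite* gadget has, for each j, a *branch* u → H₁ → ⋯ → H_m → w. The H_i are gadgets whose types spell ω_{A,j}.

The length of a branch is m+1 plus the lengths of its subgadgets. The length of a composite gadget is the minimum length of a branch.

The *size* of a gadget is the number of composite gadgets in it, including itself. A gadget of size s has O(1+s) vertices. Let **g(s)** be the maximum length of a gadget of size at most s.

The *slot* of H_i above is (A,j,i). An outermost gadget of type A has slot (top,A). The slot determines the type. Every vertex is labeled with its role (entry or exit) and with the slot and kind of its gadget.

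The *inner neighbors* of an entry are its out-neighbors. Those of an exit are its in-neighbors. A good entry or exit has exactly one other neighbor.

We use two families of legal inputs: the k-combs, and the *plain* inputs source → H → terminal, again padded with terminals. Sections 5.2–5.4 apply to both.

### 5.2 The system

The non-blank colors are (σ,1) and (σ,2), for all slots σ. A good composite vertex with slot σ *rings* if exactly one of its inner neighbors has color (σ,1) and exactly one has color (σ,2). The rules are:

* **(R1)** Every arc between an entry and an exit, in either direction, has equally colored ends.
* **(R2)** A good composite vertex takes the color held by more than half of its inner neighbors. It is blank if there is no such color.
* **(R3)** No exit rings.

An alarm is an entry that rings.

In a legal input, (R1) and (R2) imply by induction that the entry and exit of every gadget have the same color. So the entry and exit of a composite gadget see the same multiset of inner colors. By (R3), the entry does not ring. The system is safe.

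### 5.3 Parsing an arbitrary input

We define inductively when an entry u is *matched* to an exit u*.

A *complete j-branch* from a good composite entry u of type A to a vertex w consists of matched entries u₁,…,u_m, where m = |ω_{A,j}| and u_i has slot (A,j,i), together with arcs

u → u₁, (u₁)* → u₂, …, (u_m)* → w.

A good entry and a good exit with the same slot and kind are matched in two cases:

* They are trivial and joined by an arc from the entry to the exit.
* They are composite and joined by complete j-branches for more than half of the indices j.

**Matching is a partial bijection.** Suppose this holds for the pairs found so far. Then a complete j-branch between good vertices is determined by j and either end. Any two majorities share an index, so the property is preserved.

**Parse trees.** The *children* of a good composite entry u in branch j are found as follows. Start at the out-neighbor with slot (A,j,1). If the current entry is good, it is a child. If it is also matched and is not last in the word, move to the out-neighbor of its partner and repeat.

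These steps can be reversed uniquely. So every entry has at most one parent, and a top entry has none. The descendants of the good top entries therefore form disjoint trees. We call their members *nodes*.

The *model* of a node u is the legal gadget described by its subtree, with trivial gadgets in place of missing children. Let s(u) be its size and ℓ(u) its length. Then ℓ(u) ≤ g(s(u)), and the sum of s(u) over the good top entries is at most n.

**Supports.** These vertex sets are defined recursively.

* The support of a matched trivial entry is {u,u*}.
* A support of a complete branch is a union of supports of its entries u₁,…,u_m.
* A support of a matched composite entry consists of u, u*, and supports of complete branches between them, for more than half of the indices.

A **fork** at a node u is a pair of complete branches from u, with different indices, that do not end at a common exit with the same slot as u.

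**Lemma 7.** If both branches of a fork at u have supports within directed distance ρ of u, then u is a root.

*Proof.* Let X₁, X₂ be the supports, let w₁, w₂ be the ends of the branches, and let σ be the slot of u. The entries of X₁ and X₂ descend from u through different branches, and the exits are their partners. So X₁ and X₂ are disjoint and avoid u. Color X_h with (σ,h), and leave everything else blank.

An arc between an entry and an exit that has one end in X_h is either the arc of a trivial gadget or a link between consecutive gadgets of a branch. In both cases its other end is in X_h too. This gives (R1).

A composite vertex in X_h has a majority of its inner neighbors in X_h, and so at least two. Every branch used in X_h has both ends in X_h, except for the branch of the fork itself. Hence the only composite vertices outside X_h that can have an inner neighbor in X_h are u and w_h, and each then has exactly one. This gives (R2) and shows that u rings.

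A ringing exit would have slot σ and equal both w₁ and w₂. The definition of a fork excludes this, so (R3) holds. ∎

### 5.4 Every gadget is short or has a nearby error

Let μ be the maximum word length, and put λ = μ(g(n)+1)+1. Every model, and every branch of a model, has length at most λ. Set

ρ_t = 1+tλ, L = ⌈log₂(n+1)⌉, ρ = ρ_{L+1} = O(g(n) log n).

**Lemma 8.** Every top entry u with e(u) > ρ is matched, and dist(u,u*) ≤ g(s(u)).

*Proof.* We prove two statements for 0 ≤ t ≤ L and all nodes u with s(u) < 2^t.

* **(A_t)** If e(u) > ρ_t, then u is matched and has a support within distance ρ_t of u.
* **(B_t)** If e(u) > ρ_t + ℓ(u), then dist(u,u*) ≤ ℓ(u).

The case t = L gives the lemma. Both statements are immediate for trivial nodes, which covers t = 0.

*Walking a branch.* Let branch j of the model of u have length λ′. Suppose that e(u) > ρ_t + λ′, and that (A_t) and (B_t) hold for the children in this branch. Then u has a complete j-branch. It ends at a good vertex within distance λ′ of u, and it has a support within distance ρ_t + λ′.

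To see this, use induction on i. The i-th entry is reached within distance d_i = i + Σ_{h<i} ℓ(u_h) < λ′. It is therefore good, and it is the child u_i. Since d_i + ℓ(u_i) < λ′, we have e(u_i) > ρ_t + ℓ(u_i). So both statements apply to u_i.

*(A_t) and (B_t) imply (A_{t+1}).* Let u be composite, with s(u) < 2^{t+1} and e(u) > ρ_{t+1}. At most one of its branches has total size 2^t or more. Walk all the others. They form a majority, since b_A ≥ 3, and their supports lie within distance ρ_{t+1} ≤ ρ.

As u is not a root, Lemma 7 shows that no two of these branches form a fork. So they all end at one good exit with the slot of u. This matches u and gives the required support.

*(A_t) implies (B_t).* Use induction on s(u). By (A_t), the composite node u is matched and has a support within distance ρ_t. Walk a branch j that is shortest in the model. It ends within distance ℓ(u), and it has a support within distance ρ_t + ℓ(u) ≤ ρ.

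The support of u uses some complete branch j′ ≠ j, which ends at u*. By Lemma 7, branches j and j′ do not form a fork. So branch j also ends at u*. ∎

### 5.5 Maximum degree three

Replace every composite vertex with b inner neighbors by a path p₀,…,p_b. Attach the outer edge at p₀ and branch j at p_j. Tag the path edges as internal, and give p_j the old label together with j.

Distances do not decrease, and the number of vertices grows by a constant factor. Each gadget becomes a ladder whose rungs are series compositions of smaller gadgets. By induction it is two-terminal series-parallel. All edges outside the gadgets are bridges. So legal inputs now have treewidth at most two and maximum degree three.

To decode an arbitrary input, contract every component of internal edges that is a correctly labeled path. Then ignore the remaining internal edges, loops and multiple edges. Require a solution on the decoded graph, with the output of each contracted path written at p₀. Decoding has constant radius and does not increase the number of vertices. This defines an LCL, and all upper bounds carry over.

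### 5.6 Choosing the grammar

**Proof of Theorem 1.** Take one type S, with b copies of the word S^a. The complete gadget of depth h has O((ab)^h) vertices and length at least a^h. This gives (G1).

A gadget of size s contains z = 1 + (ab−1)s trivial gadgets. Put η = (a+1)/(a−1). The recursion for its length ℓ becomes

ℓ + η = min_j Σ_{i=1}^{a} (ℓ_{j,i} + η),

where the ℓ_{j,i} are the lengths of its subgadgets.

We claim that ℓ + η ≤ (1+η)z^δ. This holds for trivial gadgets. Otherwise, choose a branch containing at most z/b trivial gadgets. By induction and concavity, its sum is at most

(1+η) · a · (z/(ab))^δ = (1+η)z^δ.

Hence g(s) = O((1+s)^δ). By Lemma 8, the matching satisfies (G2). Apply Proposition 6. ∎

For plain inputs, Lemma 8 shows that every source has e(v) ≤ ρ + g(n) + 2. Lemma 5 then gives a general statement.

**Corollary 9.** For every grammar there are ε > 0 and an LCL with complexity between Ω(g(εn)) and O(g(n) log^c n), where c is an absolute constant.

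**Proof of Theorem 3.** First take one type S, with the words SS, SS and S. Let f(x) be the least size of a gadget of length at least x. Then f(x) = 0 for x ≤ 1. For x > 1, every branch must have length at least x, so

1 + f(x−2) + f((x−3)/2) ≤ f(x) ≤ 1 + f(x−2) + 4f(x/2).

Unrolling the term f(x−2) gives, for x ≥ 12,

⌊x/8⌋ f(x/4) ≤ f(x) ≤ x(1 + 4f(x/2)).

Hence log f(x) = Θ(log² x), and g(s) = 2^{Θ(√log s)}.

Next take types A₁,…,A_j. Give A₁ three copies of the word A₁. For i > 1, give A_i three copies of A_{i−1}A_i. Let g_i be the length function of type A_i, with g₀ = 0. A branch of smallest size gives

g_i(s) ≤ 3 + g_{i−1}(s) + g_i(⌊s/3⌋),

so g_i(s) = O(log^i s). Expanding each type to depth h gives a gadget of length at least h^j and size 2^{O(jh)}. Hence g(s) = Θ(log^j s).

Apply Corollary 9 to both grammars. ∎

## 6. Outerplanar graphs: proof of Theorem 4

Fix an LCL with radius r and degree bound Δ. Networks in the class need not be connected.

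### 6.1 Replacement

A *piece* is a graph with input labels, some prescribed outputs, and an ordered list of dangling edges. Solutions must respect prescribed outputs.

**Fact 10.** For every p, the pieces with at most p dangling edges have an equivalence relation ≡ with finitely many classes and the following properties.

1. Equivalent pieces have equally many dangling edges. Gluing the same piece to both gives equivalent pieces.
2. Let F′ arise from F by replacing H with H′ ≡ H. Then F′ is outerplanar if and only if F is. Every solution of F′ gives a solution of F that is unchanged outside H. Its labels on H are computed from H, H′ and the labels on H′.

This relation is the common refinement of two known ones. The first is the relation of Chang and Pettie [CP19], restated in [C20, Appendix A]. The second is Courcelle's finite congruence [Co90] for the monadic second-order property of having no K₄ or K_{2,3} minor.

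### 6.2 Decomposition

Call a vertex set *pendant* if its neighborhood is a clique, possibly empty.

Call it an *L-corridor* if it has a partition into layers B₁,…,B_L, and there are disjoint cliques B₀ and B_{L+1} outside it, such that:

* every edge meeting the set joins equal or consecutive layers, and
* at most 2Δ edges join any two consecutive layers.

**Lemma 11.** Fix L. For every outerplanar graph of maximum degree Δ and every vertex set Z, there is a set U ⊇ Z of size O(|Z|) such that the other vertices split into pairwise non-adjacent *regions*, each pendant or an L-corridor.

*Proof.* If Z is empty, the whole graph is pendant. Otherwise, place the vertices on a circle so that the edges are non-crossing chords. Split the circle into at most 2|Z| *runs*: the single vertices of Z and the intervals between them. Contracting the runs preserves outerplanarity, so at most 4|Z| pairs of runs are adjacent. Put the ends of all runs in U.

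The edges between two given runs are linearly ordered. If there are fewer than 2Δ(L+2) of them, put all their ends in U.

Otherwise, put the ends of the first and last edge in U. The vertices of the two runs strictly between these edges form a region. Since chords do not cross, no edge leaves the zone that these two edges bound. Among the edges between the two runs, choose L+2 pairwise disjoint ones, including the first and the last. Cutting just after the successive chosen edges gives an L-corridor, whose last layer takes the remainder.

The remaining vertices form open intervals (x,y) between consecutive vertices of U in a run. They have no edges to other runs. Their edges also stay within [x,y], because each of x and y is an end of the run or has an edge to another run.

Call a vertex of [x,y] *exposed* if no edge within [x,y] passes over it. If (x,y) has at least L exposed vertices, cutting at them gives an L-corridor with B₀ = {x} and B_{L+1} = {y}.

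Otherwise, put the exposed vertices in U. Consider a nonempty interval between two consecutive exposed vertices. A maximal edge passing over one of its vertices has exposed ends, so it joins those two vertices. The interval is therefore pendant. ∎

### 6.3 The speedup

We follow the pump, label and cut scheme of [CP19, C20].

Let L−1 exceed the number of classes in Fact 10 for p = 8Δ². Let the constant κ bound the number of output labelings of the radius-r neighborhood of 8Δ² vertices.

Suppose that the randomized complexity is not Ω(n^{1/k}). Given n, we can then choose N and a t-round algorithm 𝒜 for N-vertex outerplanar graphs such that

N > κ(4w)^k n, where w = 20(t+r+1).

Let G be the input, and put γ = n^{1/(k+1)}. We construct sets V = V₀ ⊇ ⋯ ⊇ V_k and virtual graphs G = F₀,…,F_k, with two invariants.

* **(I1)** F_i is outerplanar, has at most (4w)^i n vertices, and contains G[V_i] as an induced subgraph. Its other vertices are partitioned into pairwise non-adjacent *appendages*. The neighborhood of each appendage is a clique of G[V_i].
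* **(I2)** The prescribed outputs lie on sets called *pins*. Each pin lies in one appendage, at distance at least w/2 from V_i and at least w/4 from every other pin. Algorithm 𝒜 produces the prescribed outputs of a given pin with probability at least 1/κ.

An appendage is stored by its clique. If the clique is empty, it is stored by the vertices that created it.

**Shrinking.** Use ball carving to find Z ⊆ V_i with |Z| ≤ |V_i|/γ. Each component K of G[V_i]−Z applies Lemma 11 to the graph induced by K and its neighbors in Z, with those neighbors as the specified set. Let V_{i+1} be the union of Z and all resulting sets U. Since degrees are bounded, |V_{i+1}| = O(|V_i|/γ).

Merge each appendage whose clique meets a region into that region. A clique meets at most one region. Pendant regions now become appendages.

In a corridor, put each merged appendage into a layer that meets its clique. Every edge between two consecutive layers then touches an end of one of the at most 2Δ original edges between them. So there are at most 4Δ² such edges.

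**Pumping.** Two of the first L−1 prefixes of the corridor are equivalent. So the corridor can be written as XYW with XY ≡ X. By Fact 10, XY^mW ≡ XYW for all m.

Replace the corridor by XY^{4w+1}W, and delete the middle copy of Y. This leaves two appendages, XY^{2w} at B₀ and Y^{2w}W at B_{L+1}. Invariant (I1) is preserved.

In Y^{2w}, call the edges between copies w and w+1 the *middle edges*. Let Q be the set of vertices within distance r of their ends. The views of 𝒜 from Q lie inside Y^{2w}. In both appendages, prescribe the same most likely output of 𝒜 on Q.

The new pins are at distance at least w−r from the outside of their appendages. Old appendages are copied whole, so the old pins keep their views and their separation. An old pin is at distance at least w/2−r−1 ≥ w/4 from any new pin. Thus (I2) is preserved.

**F_k has a solution.** Pad F_k with isolated vertices to N vertices, and run 𝒜. Condition on all pins receiving their prescribed outputs. These events depend on disjoint sets of random bits.

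The constraint at a vertex depends only on the random bits within distance t+r. Since w/4 > 4t+2r, it shares bits with at most one pin event. Its conditional failure probability is therefore at most κ/N. As κ|V(F_k)| < N, a union bound shows that a solution exists.

We have |V_k| = O(n/γ^k) = O(γ). So every component of G[V_k] can solve itself and its appendages by brute force in O(γ) rounds. Appendages with empty neighborhood are solved where they are stored.

**Unwinding.** Take a solution of F_{i+1}. For each corridor, label XY^{2w}W by taking XY^w from the first appendage and Y^wW from the second.

The two appendages agree on Q. So a vertex of Q sees the same labeled radius-r ball as in its own appendage. The ball of any vertex outside these sets Q avoids the middle edges and is unchanged. The glued labeling is therefore a solution.

Fact 10 converts it into a solution with XYW in place of XY^{2w}W. Each conversion reads and changes only its own corridor, so all conversions can run in parallel. This gives a solution of F_i, and finally of F₀ = G.

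Each of the k construction steps and k unwinding steps takes γ polylog n rounds. ∎

## 7. What remains open

We have not addressed the assertions of Chang's conjecture below log n. For outerplanar graphs, it remains to remove the polylogarithmic factor from Theorem 4 and to decide whether n^{o(1)} implies O(log n). It would also be interesting to characterize the minor-closed classes whose only positive exponents are of the form 1/k.
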